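\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathscr{P}}
\newcommand{\CM}{\mathscr{M}}
\newcommand{\s}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\gD}{\mathsf{D}}
\newcommand{\gE}{\mathsf{E}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\gM}{\mathsf{M}}
\newcommand{\gN}{\mathsf{N}}
\newcommand{\gS}{\mathsf{S}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Int}{Int}
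\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Positive involutions and good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a central simple algebra over an ordered field has a positive involution of a given type. Apart from the evident condition over the real closure there is exactly one obstruction: the tensor square of the algebra must have good reduction at the natural valuation of the ordering. Contrary to a theorem of Astier and Unger, this obstruction does occur for unitary involutions. More generally, we compute the largest signature of an involution of the given type. We also prove that every prepositive cone is maximal, and decide when the space of positive cones is spectral.
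\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{AU14} and \cite{AU18} Astier and Unger developed a theory of signatures for hermitian forms over an $F$-algebra with involution $(A,\s)$, and in \cite{AU20} they added a matching notion of ordering, called positive cone. Their principal application concerns the positive involutions studied by Weil \cite{Weil} and by Procesi and Schacher \cite{PS}. According to \cite[Theorem~6.8]{AU20}, $A$ has an involution of the type of $\s$ that is positive at an ordering $P$ of $F$ if and only if $P$ is non-nil, a condition that only involves the real closure $F_P$. Equivalently, the largest signature $m_P$ of such an involution would always be the matrix size $n_P$ of $A\ox_F F_P$. The argument rests on an extension result for cones, \cite[Proposition~5.8]{AU20}. Having found a mistake in its proof, the authors offered a new one in \cite{AU25} and reaffirmed its consequences.

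In this paper we show that there is a further obstruction, and that it is the only one. It already occurs for a unitary involution of degree $3$ over $\Q(t)$, so that both results just quoted are false as stated (Example~\ref{counter}). Let $K$ be the centre of $A$. Over any ordered field, and for involutions of any type, we prove that a positive involution exists at a non-nil ordering if and only if $A\ox_K A$ has good reduction at the valuation ring of bounded elements of $K$ (Theorem~\ref{main1}). For involutions of the first kind this condition always holds, and we recover the statement of \cite{AU20}. We then compute the maximal signature in all cases:
\[
\frac{n_P}{m_P}=\min\{[L:F]\mid F\subseteq L\subseteq F_P,\ A\ox_KA\text{ has good reduction over }KL\},
\]
and this number can be read off from the ramification of $A\ox_K A$ (Theorem~\ref{main2}). In particular $m_P$ divides $n_P$, and apart from parity there is no other constraint (Corollary~\ref{pairs}).

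Finally, we return to positive cones. We strengthen their classification \cite[Theorem~7.5]{AU20} by showing that every prepositive cone is maximal (Theorem~\ref{cones}). Leader \cite{Le} recorded this question as open and settled it for quaternion algebras when $F$ is dense in $F_P$. We also determine which cones extend to a given ordered field (Corollary~\ref{extend}), and when the space of positive cones is spectral (Theorem~\ref{top}).

The closest precursor of our example that we know of is due to Cimpri\v{c} \cite{Ci}, who found a formally real involution whose trace form is not positive semidefinite. In our example \emph{no} unitary involution has a positive trace form. Our main tools are Merkurjev's theorem and the theory of valued and graded division algebras of \cite{JW}, \cite{HW1}, \cite{HW2} and \cite{TW}.

\section{Preliminaries}

We keep the notation of \cite{AU20}. The only results of that paper used in our proofs come from its Sections~2--4, which do not depend on \cite[Proposition~5.8]{AU20}. All fields have characteristic zero, and Brauer groups are written additively.

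\subsection{Signatures of involutions}

Let $(A,\s)$ be an $F$-algebra with involution. Thus $A$ is central simple over a field $K$, and $F$ is the fixed field of $\iota:=\s|_K$. The involutions \emph{of the type of $\s$} are the maps $\Int(a^{-1})\circ\s$, where $a$ runs through the set $\Sym(A,\s)^\x$ of invertible symmetric elements. Such an involution $\tau$ is \emph{positive} at an ordering $P\in X_F$ if the form $T_\tau(x,y):=\Trd_A(\tau(x)y)$ is positive definite at $P$.

We write $\sign_P^\eta$ for the signature of hermitian forms over $(A,\s)$ defined in \cite{AU14}, and $\wt X_F$ for the clopen set of \emph{non-nil} orderings, those at which $\sign_P^\eta\neq0$. If $\s$ is unitary and $K=F(\sqrt{-d})$, then $P\in\wt X_F$ if and only if $d\in P$. If $K=F$, then $P$ is non-nil for exactly one of the two types: the orthogonal one if $A\ox_FF_P$ is split, and the symplectic one otherwise. No involution is positive at a nil ordering, cf.\ \cite[Corollary~4.6]{AU18}.

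Let $P\in\wt X_F$. Then $A\ox_FF_P\cong M_{n_P}(D_P)$, where $D_P$ is one of $F_P$, $F_P(\sqrt{-1})$ and $(-1,-1)_{F_P}$. The integer $n_P$ is $\frac12\deg A$ if $\s$ is symplectic and $\deg A$ otherwise. An involution $\tau$ of the type of $\s$ becomes adjoint to a hermitian form $h$ on $D_P^{n_P}$, and we put $\sign_P\tau:=|\sign h|$. This number does not change under ordered field extensions, and
\begin{equation}\label{signs}
\sign_P(\Int(a^{-1})\circ\s)=|\sign^\eta_P\qf{a}_\s|,\qquad
\sign_PT_\tau=\Bigl(\frac{\deg A}{n_P}\sign_P\tau\Bigr)^2,
\end{equation}
cf.\ \cite[\S11]{BOI} and \cite[Section~4]{AU18}. Let $m_P=m_P(A,\s)$ be the largest value of $\sign_P\tau$. By \eqref{signs} this agrees with \cite[Definition~3.12]{AU20}, and there is a positive involution of the type of $\s$ if and only if $m_P=n_P$.

\begin{lemma}\label{morita}
For $P\in\wt X_F$, the ratio $m_P/n_P$ depends only on the Brauer class of $A$ and the type of $\s$.
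\end{lemma}

\begin{proof}
Write $A=M_\ell(D)$ with $D$ a division algebra. Since $P$ is non-nil, $(A,\s)$ is not split symplectic, so $D$ has an involution $\vt$ of the type of $\s$. The involutions of this type on $A$ are adjoint to the nonsingular forms $\qf{a_1,\ldots,a_\ell}_\vt$, and have signature $|\sum_i\sign_P^\eta\qf{a_i}_\vt|$. Hence $m_P(A,\s)=\ell\, m_P(D,\vt)$, and $n_P$ is multiplied by $\ell$ as well.
\end{proof}

\begin{lemma}\label{first}
Let $P\in X_F$. Every $2$-torsion class in $\Br(F)$ contains an algebra with an involution of the first kind that is positive at $P$. Consequently $m_P=n_P$ whenever $\s$ is of the first kind and $P\in\wt X_F$.
\end{lemma}

\begin{proof}
By Merkurjev's theorem \cite{Me}, the class contains a tensor product of quaternion algebras. On $(a,b)_F$ the involution $i\mapsto\sgn_P(a)i$, $j\mapsto\sgn_P(b)j$ has trace form $\qf{2,2|a|,2|b|,2|ab|}$, and a tensor product of positive involutions is positive. The resulting involution is of the unique type for which $P$ is non-nil, so Lemma~\ref{morita} gives the second statement.
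\end{proof}

\subsection{Valued division algebras}

Let $K$ be a field with a Henselian valuation of residue characteristic zero and valuation ring $W$. The valuation extends uniquely to every finite-dimensional division $K$-algebra $D$. We write $\Gamma_D$, $\ol D$ and $\gr D$ for the value group, the residue algebra and the associated graded ring, and we put $\gK=\gr K$. We use the following facts, for which \cite{TW} is a general reference.

\begin{enumerate}[(V1)]
\item We have $[D:K]=[\gr D:\gK]=[\ol D:\ol K]\,[\Gamma_D:\Gamma_K]$. If $D$ is central, then $Z(\ol D)/\ol K$ is Galois, and each of its automorphisms is induced by an inner automorphism of $D$, cf.\ \cite[\S1]{JW}.

\item If $M/K$ is a finite field extension, then $L\mapsto\gr L$ is a bijection from its intermediate fields to the intermediate graded fields of $\gr M/\gK$. The extension $M/K$ is Galois if and only if $\gr M/\gK$ is, and then the Galois groups are naturally isomorphic, cf.\ \cite[Theorem~5.2]{HW1}.

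\item For central $D$, the algebra $\gr D$ has centre $\gK$. The map $D\mapsto\gr D$ induces an isomorphism from $\Br(K)$ onto the graded Brauer group of $\gK$, compatible with finite extensions of $K$, cf.\ \cite[Theorem~5.1, Corollary~5.7]{HW2}.

\item The map $\Br(W)\to\Br(K)$ is injective and $\Br(W)\cong\Br(\ol K)$. The classes in the image are called \emph{inertial}, and we denote the residue class of an inertial $\beta$ by $\ol\beta$. A central $D$ has inertial class if and only if $\Gamma_D=\Gamma_K$. Its valuation ring is then an Azumaya $W$-algebra, cf.\ \cite[\S2]{JW}.
\end{enumerate}

The graded division algebra in the class of a graded central simple algebra $\gS$ is $e\gS e$, for any primitive idempotent $e\in\gS_0$. The double centralizer theorem holds for graded division algebras. In particular, if $\gM\supseteq\gK$ is a graded subfield of a central graded division $\gK$-algebra $\gD$, then its centralizer $C_\gD(\gM)$ has degree $\deg\gD/[\gM:\gK]$ and represents the class of $\gD\ox_\gK\gM$, cf.\ \cite[Chapter~2]{TW}.

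\subsection{Good reduction}

Let $V$ be a valuation ring of a field $K$, of residue characteristic zero. A class $\beta\in\Br(K)$, or an algebra in this class, has \emph{good reduction at $V$} if $\beta$ lies in the image of $\Br(V)\to\Br(K)$. When $V$ has finite rank, we measure the failure of good reduction as follows.

\begin{defi}\label{rho}
If $V=K$, put $\rho_V(\beta):=1$. Otherwise let $W\supseteq V$ be the valuation ring of rank one, let $K^h$ be the Henselization at $W$, and let $D$ be the division algebra of class $\beta_{K^h}$. Choose an extension $V'$ of $V/\fm_W$ to $Z(\ol D)$ and put
\[
\rho_V(\beta):=\frac{\deg D}{\deg\ol D}\;\rho_{V'}([\ol D]),
\]
where $\deg\ol D$ is the degree of $\ol D$ over its own centre.
\end{defi}

The rank of $V'$ is smaller than that of $V$, so the recursion ends. By (V1), $\rho_V(\beta)$ is a positive integer. It does not depend on the choice of $V'$, because all choices are conjugate under automorphisms of $\ol D$. The recursion is modelled on the description of the residue algebra of a Dubrovin valuation ring, cf.\ \cite{Wa}, but we need nothing from that theory.

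\begin{lemma}\label{rho1}
If $V$ has finite rank, then $\rho_V(\beta)=1$ if and only if $\beta$ has good reduction at $V$.
\end{lemma}

\begin{proof}
We use induction on the rank, the case $V=K$ being trivial. Put $\ol V=V/\fm_W$. By (V1), (V4) and induction, $\rho_V(\beta)=1$ if and only if $D$ is inertial and $\ol D$ has good reduction at $\ol V$. If $\beta$ comes from an Azumaya $V$-algebra $B$, then $B\ox_VW$ and $B/\fm_WB$ show that both conditions hold.

Conversely, assume that they hold. Passing to matrix algebras, we find an algebra $S$ of class $\beta$ and an Azumaya $\ol V$-algebra $B'$ with $S\ox_KK^h=M_\ell(D)$ and $B'\ox_{\ol V}\ol K=M_\ell(\ol D)$. Lift a $\ol V$-basis of $B'$ to matrices $e_i$ over the valuation ring of $D$. Since $W$ has rank one, $K$ is dense in $K^h$, so we may take $e_i\in S$. The $e_i$ form a $K$-basis of $S$. Their structure constants, and the coordinates of $1$, lie in $W$ and have residues in $\ol V$, so they lie in $V$. Hence $\bigoplus_iVe_i$ is a $V$-order in $S$. It has the same residue algebra as $B'$, so it is Azumaya.
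\end{proof}

For an $F$-algebra with involution with centre $K$, and $P\in\wt X_F$, we consider the valuation ring
\[
V_K:=\{z\in K\mid z\,\iota(z)\leq_Pn\text{ for some }n\in\N\}.
\]
It lies over the convex hull $V_F$ of $\Z$ in $F$. \emph{Good reduction at $P$} means good reduction at $V_K$. We regard $K$ as a subfield of $F_P(\sqrt{-1})$. Every field $L$ with $F\subseteq L\subseteq F_P$ carries the ordering induced by $F_P$, and good reduction over $KL$ refers to $V_{KL}$. For the standard properties of convex valuations and Henselizations we refer to \cite{EP}.

\section{An algebra without positive involutions}

\begin{ex}\label{counter}
Let $F=\Q(t)$, and let $P$ be the ordering for which $t$ is positive and infinitesimal. Let $\omega$ be a primitive cube root of unity and $K=F(\omega)$. Let $A$ be the $K$-algebra of degree $3$ with generators $i,j$ and relations
\[
i^3=2,\qquad j^3=t,\qquad ji=\omega ij.
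\]
There is a unitary involution $\s$ on $A$ that fixes $i$ and $j$ and sends $\omega$ to $\omega^{-1}$. Since $K=F(\sqrt{-3})$, the ordering $P$ is non-nil, and $n_P=3$.

Let $\tau$ be any involution of the type of $\s$. The element $s:=\tau(j)j$ has $\Nrd(s)=t^2$ and $\Trd(s)\in F$. As $2$ is not a cube in $\Q(\omega)$, the algebra $A$ remains a division algebra over $\Q(\omega)((t))$. For the $t$-adic valuation $v$ we therefore have $v(\Trd(s))\geq v(s)=2/3$, and hence $v(\Trd(s))\geq1$. It follows that
\[
\Trd(s)^3<_P27t^2=27\Nrd(s).
\]
If $\tau$ were positive at $P$, then $s$ would have three positive eigenvalues in $F_P$, and this would contradict the inequality between their arithmetic and geometric means. So no involution of the type of $\s$ is positive at $P$. Since signatures are odd in degree $3$, we get $m_P=1$.
\end{ex}

\section{The maximal signature under field extension}\label{sec:ext}

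In this section and the next we fix $P\in X_F$ and $K=F(\sqrt{-d})$ with $d>_P0$. The classes of the algebras that admit a $K/F$-involution form the kernel $\Br^u(K/F)$ of the corestriction $\cores:\Br(K)\to\Br(F)$, cf.\ \cite[Theorem~3.1]{BOI}. For $\alpha=[A]\in\Br^u(K/F)$ we put
\[
\mu(\alpha):=m_P/\deg A,
\]
which is well defined by Lemma~\ref{morita}. For $F\subseteq L\subseteq F_P$ we write $\alpha_L$ for the image of $\alpha$ in $\Br^u(KL/L)$.

\begin{lemma}\label{mu}
Let $\alpha\in\Br^u(K/F)$ and $F\subseteq L\subseteq F_P$.
\begin{enumerate}[$(1)$]
\item If $\ve\in\Br^u(K/F)$ and $2\ve=0$, then $\mu(\ve)=1$ and $\mu(\alpha+\ve)=\mu(\alpha)$.
\item We have $\mu(\alpha)\leq\mu(\alpha_L)$, with equality if $F$ is dense in $L$.
\item If $L/F$ is finite, then $\mu(\alpha_L)\leq[L:F]\,\mu(\alpha)$. In particular $\mu(\alpha)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $H^2(F,\Z/2)\to H^2(K,\Z/2)\to H^2(F,\Z/2)$ of restriction and corestriction is exact, cf.\ \cite[\S30]{BOI}. So $\ve$ comes from a $2$-torsion class over $F$, and $\mu(\ve)=1$ by Lemma~\ref{first}. Signatures multiply under tensor products, so $\mu(\alpha+\ve)\geq\mu(\alpha)$. Replacing $\alpha$ by $\alpha+\ve$ gives the reverse inequality.

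(2) The inequality is clear. The trace form of $\Int(a^{-1})\circ\s$ is nonsingular and depends continuously on $a\in\Sym(A\ox_FL,\s)^\x$, so its signature is locally constant. If $F$ is dense in $L$, then $\Sym(A,\s)$ is dense in $\Sym(A\ox_FL,\s)$, and equality follows from \eqref{signs}.

(3) Choose $b\in\Sym(A\ox_FL,\s)^\x$ of maximal signature $m$. Let $\phi_1,\ldots,\phi_k$ be the $F$-embeddings $L\to F_P$, where $\phi_1$ is the inclusion. Let $s_j$ be the signature of $\qf{\phi_j(b)}$ over $A\ox_FF_P$, so that $|s_1|=m$. For $c\in L^\x$ consider the transfer
\[
h_c(x,y):=(\mathrm{id}_A\ox\Tr_{L/F})(\s(x)\,cb\,y).
\]
This is a nonsingular hermitian form on the free $A$-module $A\ox_FL$ of rank $[L:F]$. Over $F_P$ it splits along the factors of $L\ox_FF_P$. On a non-real factor, multiplication by a square root of $-1$ changes the sign of the form, so that factor has signature zero. We obtain the trace formula (cf.\ \cite{AU14})
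\[
\sign h_c=\sum_{j=1}^k\sgn(\phi_j(c))\,s_j.
\]
The $\phi_j$ induce distinct orderings on $L$. So for each $j\geq2$ there is $c_j\in L$ with $\phi_1(c_j)>0>\phi_j(c_j)$. The average of $\sign h_c$ over the $2^{k-1}$ products $c=\prod_{j\in J}c_j$, $J\subseteq\{2,\ldots,k\}$, is $s_1$. Hence $|\sign h_c|\geq m$ for some $c$. The adjoint involution of $h_c$ lives on $M_{[L:F]}(A)$, which proves the inequality. The last statement follows by choosing a finite extension $L\subseteq F_P$ with $\alpha_L=0$.
\end{proof}

Let now $D$ be the division algebra of class $\alpha$, let $\tau$ be a $K/F$-involution on $D$, and let $L$ be a subfield with $F\subseteq L\subseteq\Sym(D,\tau)$. Then $KL$ is a quadratic extension of $L$. The centralizer $C_D(L)$ is a division algebra of degree $\deg D/[L:F]$ and class $\alpha_{KL}$, and $\tau$ restricts to a $KL/L$-involution on it.

\begin{lemma}\label{subfield}
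With $B=C_D(L)$ we have $\sign_P\tau\leq\sum_Q\sign_Q(\tau|_B)$, where $Q$ runs through the orderings of $L$ that extend $P$.
\end{lemma}

\begin{proof}
Write $D\ox_FF_P=\End(U)$, where $U$ is a vector space over $F_P(\sqrt{-1})$ and $\tau$ is adjoint to a hermitian form $h$ on $U$. The algebra $L\ox_FF_P$ acts by self-adjoint operators, so its factors decompose $U$ orthogonally. The real factors correspond to the orderings $Q$. On the summand $U_Q$ we have $\End(U_Q)=B\ox_LL_Q$, so $h|_{U_Q}$ has signature $\pm\sign_Q(\tau|_B)$. Every other summand carries a self-adjoint operator $u$ with $u^2=-1$. There $h(ux,uy)=-h(x,y)$, so the signature is zero.
\end{proof}

For a positive integer $r$ we write $r':=r/\gcd(2,r)$. The next result gives a case of equality in Lemma~\ref{mu}(3).

\begin{prop}\label{dihedral}
Assume that $\tau$ has maximal signature. Let $N$ be a subfield with $F\subseteq N\subseteq\Sym(D,\tau)$. Assume that $M:=KN$ is cyclic of degree $r$ over $K$, and that a generator $g$ of $\Gal(M/K)$ satisfies $\tau g\tau=g^{-1}$ on $M$. Let $M'\subseteq M$ be the subfield of degree $r'$ over $K$. Then there is a field $L\subseteq F_P$ such that
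\[
[L:F]=r',\qquad KL\cong M'\text{ over }K,\qquad\mu(\alpha_L)=r'\mu(\alpha).
\]
\end{prop}

\begin{proof}
The extension $M/F$ is Galois with group $\langle g,\tau\rangle$, and $N$ is the fixed field of $\tau$. Embed $M$ in $F_P(\sqrt{-1})$ over $K$. Complex conjugation is nontrivial on $K$, so it restricts to $g^l\tau$ for some $l$. The $F$-embeddings of $N$ are the maps $g^x|_N$ with $x\in\Z/r$, and $g^x|_N$ is real if and only if $2x=l$.

Let $L_0:=N\cap M'$ be the fixed field of $\langle g^{r'},\tau\rangle$. It has degree $r'$ over $F$, and $KL_0=M'$. All solutions of $2x=l$ are congruent modulo $r'$, so they give the same embedding of $L_0$. Hence at most one ordering of $L_0$ over $P$ extends to $N$.

Put $B=C_D(L_0)$, so that $N\subseteq B$. If an ordering $Q$ of $L_0$ over $P$ does not extend to $N$, then $\sign_Q(\tau|_B)=0$ by Lemma~\ref{subfield} applied to $B$ and $N$. We now apply Lemma~\ref{subfield} to $D$ and $L_0$. Since $\sign_P\tau>0$, it yields an ordering $Q$ with $\sign_P\tau\leq\sign_Q(\tau|_B)$. Let $L$ be the image of $(L_0,Q)$ in $F_P$. Since $\deg B=\deg D/r'$, we get $\mu(\alpha_L)\geq r'\mu(\alpha)$, and Lemma~\ref{mu}(3) gives equality.
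\end{proof}

\section{Henselian base fields}

In this section $F$ carries a Henselian valuation $v$ whose ring is convex with respect to $P$. The residue field $\ol F$ then inherits an ordering $\ol P$. We fix $\alpha\in\Br^u(K/F)$ and distinguish two cases, according to whether $2\alpha$ is inertial.

\subsection{The case where $2\alpha$ is not inertial}

Let $D$ be the division algebra of class $\alpha$, and put $\gE=\gr D$ and $\gS=\gE\ox_\gK\gE$. Fix a primitive idempotent $e\in\gS_0$ and put $\gD=e\gS e$. By (V3), $\gD$ is the graded ring of the division algebra of class $2\alpha$.

\begin{lemma}\label{character}
Let $\psi:\Gamma_D\to\Z/r$ be a surjective homomorphism that vanishes on $\Gamma_K$. Let $\gM$ be the centre of $\gE':=\bigoplus_{\psi(\gamma)=0}\gE_\gamma$. Then $\gM/\gK$ is cyclic of degree $r$, and its Galois group has a generator $g$ such that
\begin{equation}\label{conj}
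yxy^{-1}=g^{\psi(\gamma)}(x)\qquad\text{for all }x\in\gM\text{ and }0\neq y\in\gE_\gamma.
\end{equation}
\end{lemma}

\begin{proof}
We have $[\gE:\gE']=r$. So $\gM_1:=C_\gE(\gE')$ has dimension $r$ over $\gK$, and $C_\gE(\gM_1)=\gE'$. The values of $\psi$ on the grade group of $\gM_1$ form a cyclic group. Choose a nonzero homogeneous $z\in\gM_1$ that gives a generator. Since $\gM_1\cap\gE'=\gM$, we have $\gM_1=\gM[z]$, and this ring is commutative. Therefore $\gM_1\subseteq C_\gE(\gM_1)=\gE'$, that is, $\gM_1=\gM$. Conjugation by a nonzero homogeneous $y$ preserves $\gM$, and is trivial on $\gM$ exactly when $y\in\gE'$. This gives a faithful action of $\Z/r$ on $\gM$ that satisfies \eqref{conj}.
\end{proof}

The next lemma is a special case of results on powers of division algebras in \cite[\S6]{JW}. We include a short proof.

\begin{lemma}\label{exp2}
If $2\Gamma_D\subseteq\Gamma_K$, then $2\alpha$ is inertial.
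\end{lemma}

\begin{proof}
Let $\psi:\Gamma_D/\Gamma_K\to\Z/2$ be nonzero. In the field $\gM$ of Lemma~\ref{character} choose a nonzero homogeneous $x$ with $g(x)=-x$. Then $u:=x\ox x^{-1}\in\gS_0$ satisfies $u^2=1$, and $uwu^{-1}=(-1)^{\psi(\gamma)}w$ for $w\in\gS_\gamma$. In particular $u$ commutes with $e$. So $ue$ is an element of the division ring $\gD_0$ with square $e$, and $ue=\pm e$. Hence $u$ centralizes $\gD$, which means that $\psi$ vanishes on the grade group of $\gD$. This holds for every $\psi$, so that group is $\Gamma_K$. Now apply (V4).
\end{proof}

\begin{prop}\label{ramified}
Assume that $2\alpha$ is not inertial. Then there is a finite extension $L\subseteq F_P$ of $F$ with $L\neq F$ and $\mu(\alpha_L)=[L:F]\,\mu(\alpha)$. Moreover, the division algebras $D_1$ and $D_2$ of class $2\alpha$ and $2\alpha_L$ satisfy
\[
\deg D_1=[L:F]\deg D_2\qquad\text{and}\qquad\ol{D_1}\cong\ol{D_2}\ \text{ over }\ol K.
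\]
\end{prop}

\begin{proof}
By Lemma~\ref{exp2} the finite group $\Gamma_D/\Gamma_K$ has exponent $r\geq3$, so that $r'\geq2$. Choose a surjection $\psi$ from this group to $\Z/r$, and let $\gM$ and $g$ be as in Lemma~\ref{character}.

Let $\tau$ be an involution of maximal signature on $D$. It preserves the valuation, by uniqueness. So it induces a grade-preserving involution on $\gE$, which stabilizes $\gE'$ and $\gM$ and is nontrivial on $\gK$ by (V2). Applying $\tau$ to \eqref{conj}, and noting that $\tau(y)\in\gE_\gamma$, we find $\tau g\tau=g^{-1}$ on $\gM$. Thus $\gM/\gr F$ is Galois with dihedral group of order $2r$. Let $\gN\subseteq\gM$ be the fixed ring of $\tau$.

We lift $\gN$ to $D$. Let $N$ be maximal among the subfields of $\Sym(D,\tau)$ that contain $F$ and satisfy $\gr N\subseteq\gN$. Suppose that there is a homogeneous $\mathsf x\in\gN\setminus\gr N$. By comparing degrees over $\gr N$ we see that $\gr(KN)=\gK\cdot\gr N\subseteq\gM$. The inclusion
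\[
\gr C_D(N)\subseteq C_\gE(\gr(KN))
\]
is an equality, since both sides have dimension $[D:K]/[KN:K]$ over $\gK$. Hence $\mathsf x$ is the leading term of some $x\in C_D(N)$. After replacing $x$ by $\frac12(x+\tau(x))$ we may assume that $x$ is symmetric. By (V2), the field $N(x)\subseteq\Sym(D,\tau)$ has a subfield containing $N$ with graded ring $(\gr N)[\mathsf x]$. This contradicts the choice of $N$. Therefore $\gr N=\gN$ and $\gr(KN)=\gM$.

By (V2), Proposition~\ref{dihedral} applies to $N$. It provides $L$ with $[L:F]=r'$ and $\mu(\alpha_L)=r'\mu(\alpha)$, and $\gr(KL)$ is isomorphic to the fixed ring $\gM'$ of $g^{r'}$ in $\gM$.

It remains to compare $D_1$ and $D_2$. The ring $\gS_0$ is spanned by elements $y\ox y'$, with $y$ and $y'$ homogeneous of opposite grades. By \eqref{conj}, conjugation by such an element acts on $\gM\ox_\gK\gM$ as a power of $g\ox g^{-1}$. So the fixed ring $\mathsf Z$ of $g\ox g^{-1}$ centralizes $\gS_0$. Under the isomorphism
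\[
\gM\ox_\gK\gM\cong\prod_{l\in\Z/r}\gM,\qquad a\ox b\mapsto(a\,g^l(b))_l,
\]
the ring $\mathsf Z$ consists of the tuples with $z_l=g(z_{l-2})$ for all $l$. We define a graded $\gK$-algebra homomorphism $\gM'\to\mathsf Z$, $x\mapsto(z_l)_l$, as follows: put $z_{2j}=g^j(x)$ if $r$ is odd, and $z_{2j}=z_{2j+1}=g^j(x)$ if $r$ is even. Multiplying by $e$, we obtain a copy of $\gM'$ in $\gD=\gr D_1$ that centralizes $\gD_0$. By (V3), $C_\gD(\gM')\cong\gr D_2$. This algebra has degree $\deg D_1/r'$, and its component of grade zero is $\gD_0=\ol{D_1}$.
\end{proof}

\subsection{The case where $2\alpha$ is inertial}

\begin{prop}\label{inertial}
Assume that $2\alpha$ is inertial.
\begin{enumerate}[$(1)$]
\item If $K/F$ is ramified, then $2\alpha=0$.
\item If $K/F$ is unramified, then $\alpha=\alpha_0+\ve$ with $\alpha_0,\ve\in\Br^u(K/F)$, where $\alpha_0$ is inertial and $2\ve=0$.
\end{enumerate}
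\end{prop}

\begin{proof}
Adjoining radicals and using Zorn's lemma, we find an algebraic extension $K'/K$ with residue field $\ol K$ and divisible value group. By (V4), restriction maps the inertial classes over $K$ isomorphically onto $\Br(K')$. Let $\alpha_0$ be the inertial class that agrees with $\alpha$ over $K'$, and put $\ve=\alpha-\alpha_0$. Then $2\ve$ is inertial and is split by $K'$, so $2\ve=0$.

(2) We may take $K'=KF'$, where $F'/F$ is an extension of the same sort. Since $K/F$ is unramified, $\cores\alpha_0$ is inertial. Over $F'$ it agrees with $\cores\alpha=0$, so it is zero. Hence $\alpha_0$ and $\ve$ lie in $\Br^u(K/F)$.

(1) Here $\ol K=\ol F$ and $v(d)\notin2\Gamma_F$. So $\alpha_0$ is the restriction of an inertial class $\alpha_1\in\Br(F)$, and $2\alpha_1+\cores\ve=\cores\alpha=0$. By Hensel's lemma, $K^\x$ is generated by $F^\x$, $\sqrt{-d}$ and the squares. By Merkurjev's theorem and the relation $(b,b)=(-1,b)$, the class $\ve$ is therefore a sum of classes $(a,b)_K$ and $(a,\sqrt{-d})_K$ with $a,b\in F^\x$. Their corestrictions are $0$ and $(a,d)_F$. Thus $F(\sqrt d)$ splits the inertial class $2\alpha_1$. As $F(\sqrt d)$ has residue field $\ol F$, it follows that $2\alpha_1=0$. Hence $2\alpha=2\alpha_0=0$.
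\end{proof}

\begin{lemma}\label{residue}
If $K/F$ is unramified and $\alpha$ is inertial, then $\ol\alpha\in\Br^u(\ol K/\ol F)$ and $\mu(\alpha)=\mu(\ol\alpha)$, the right-hand side being taken at $\ol P$.
\end{lemma}

\begin{proof}
We may assume that $d$ is a unit, so that $\ol K=\ol F(\sqrt{-\ol d})$ and $\ol d$ is positive at $\ol P$. Let $D$ be the division algebra of class $\alpha$. Each $K/F$-involution $\tau$ on $D$ induces a $\ol K/\ol F$-involution $\ol\tau$ on $\ol D$. Every such involution on $\ol D$ arises in this way, since $\ol\tau$-symmetric elements lift to $\tau$-symmetric elements. The valuation ring of $D$ is Azumaya, so $T_\tau$ is unimodular on it, with reduction $T_{\ol\tau}$. A diagonalization of this unimodular form shows that $\sign_PT_\tau=\sign_{\ol P}T_{\ol\tau}$. We conclude with \eqref{signs}.
\end{proof}

\section{Existence of positive involutions}

We first treat unitary involutions when the valuation has finite rank. We use the notation of Section~\ref{sec:ext} and write $\rho$ for $\rho_{V_K}$.

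\begin{prop}\label{finite}
Assume that $V_F$ has finite rank and let $\alpha\in\Br^u(K/F)$. Then $\mu(\alpha)=1/\rho(2\alpha)$, and there is a field $L\subseteq F_P$ with $[L:F]=1/\mu(\alpha)$ and $\mu(\alpha_L)=1$.
\end{prop}

\begin{proof}
We use induction on the rank of $V_F$ and, for fixed rank, on the integer $\rho(2\alpha)$. If the rank is zero, then $P$ is archimedean and $F$ is dense in $F_P$. So $\mu(\alpha)=1$ by Lemma~\ref{mu}(2), and $\rho(2\alpha)=1$ by definition.

Otherwise let $W\supseteq V_F$ be the valuation ring of rank one. It is convex, and its Henselization $F^h$ lies in $F_P$. We claim that we may replace $F$ by $F^h$. The rank does not change. Neither does $\rho(2\alpha)$, since $KF^h$ is the Henselization of $K$. The field $F$ is dense in $F^h$ for the topology of $W$, which is the order topology, so $\mu(\alpha)$ does not change either. Finally, let $L'\subseteq F_P$ be a finite extension of $F^h$. Approximate the minimal polynomial of a primitive element by a polynomial over $F$. Krasner's lemma then gives $L\subseteq L'$ with $LF^h=L'$ and $[L:F]=[L':F^h]$. As $L$ is dense in $L'$, we have $\mu(\alpha_L)=\mu(\alpha_{L'})$. This proves the claim, and we assume from now on that $W$ is Henselian.

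\emph{Case 1: $2\alpha$ is not inertial.} Let $L_1$ be the field given by Proposition~\ref{ramified}. That proposition and Definition~\ref{rho} show that
\[
\mu(\alpha_{L_1})=[L_1:F]\,\mu(\alpha),\qquad\rho(2\alpha)=[L_1:F]\,\rho(2\alpha_{L_1}).
\]
The rank of $V_{L_1}$ equals that of $V_F$, and $[L_1:F]>1$. Both assertions hold for $\alpha_{L_1}$ by induction, and hence for $\alpha$.

\emph{Case 2: $2\alpha$ is inertial and $K/F$ is ramified.} Then $2\alpha=0$ by Proposition~\ref{inertial}(1). So $\rho(2\alpha)=1$, and $\mu(\alpha)=1$ by Lemma~\ref{mu}(1).

\emph{Case 3: $2\alpha$ is inertial and $K/F$ is unramified.} Write $\alpha=\alpha_0+\ve$ as in Proposition~\ref{inertial}(2). By Lemma~\ref{mu}(1), replacing $\alpha$ by $\alpha_0$ changes neither $2\alpha$ nor any $\mu(\alpha_L)$. So we may assume that $\alpha$ is inertial. The image of $V_K$ in $\ol K$ is the ring $V_{\ol K}$ attached to $\ol P$, and it has smaller rank. We have $\rho(2\alpha)=\rho(2\ol\alpha)$ by definition and $\mu(\alpha)=\mu(\ol\alpha)$ by Lemma~\ref{residue}. Induction now gives the first assertion.

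It also gives a field $\ol L$ of degree $1/\mu(\alpha)$ over $\ol F$, inside the real closure at $\ol P$, with $\mu(\ol\alpha_{\ol L})=1$. That real closure is the residue field of $F_P$. By Hensel's lemma, $\ol L$ lifts to an unramified extension $L\subseteq F_P$ of the same degree, and $\mu(\alpha_L)=1$ by Lemma~\ref{residue}.
\end{proof}

We now remove all restrictions on the field and on the type.

\begin{thm}\label{main1}
Let $(A,\s)$ be an $F$-algebra with involution, with centre $K$, and let $P\in X_F$. The following are equivalent:
\begin{enumerate}[$(1)$]
\item Some involution on $A$ of the type of $\s$ is positive at $P$;
\item $P\in\wt X_F$ and $A\ox_KA$ has good reduction at $P$.
\end{enumerate}
\end{thm}

\begin{proof}
Both statements imply $P\in\wt X_F$, so we assume this. If $\s$ is of the first kind, then (1) holds by Lemma~\ref{first}, and (2) holds because $A\ox_KA$ is split.

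Let $\s$ be unitary, $K=F(\sqrt{-d})$ and $\alpha=[A]$. Fix a model of $(A,\s)$ over a finitely generated subfield that contains $d$. Then $F$ is the directed union of the finitely generated subfields $F_\lambda$ that contain this one. Put $K_\lambda=F_\lambda(\sqrt{-d})$, and let $\alpha_\lambda$ be the class of the model over $F_\lambda$. We make two observations.
\begin{enumerate}[(i)]
\item We have $\mu(\alpha_\lambda)=\mu(\alpha)$ for all large $\lambda$. Indeed, a symmetric element of maximal signature is defined over some $F_\lambda$.
\item The class $2\alpha$ has good reduction if and only if $2\alpha_\lambda$ has good reduction for all large $\lambda$. One direction is scalar extension. For the other, let $B$ be an Azumaya $V_K$-algebra of class $2\alpha$. It is free. For large $\lambda$, the field $K_\lambda$ contains its structure constants and the coefficients of an isomorphism between matrix algebras over $B\ox K$ and over $A\ox_KA$. The resulting algebra over $V_{K_\lambda}=V_K\cap K_\lambda$ is Azumaya, as can be checked over the residue field.
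\end{enumerate}
The rank of $V_{F_\lambda}$ is at most the transcendence degree of $F_\lambda$ over $\Q$, so it is finite. By Proposition~\ref{finite} and Lemma~\ref{rho1}, $\mu(\alpha_\lambda)=1$ if and only if $2\alpha_\lambda$ has good reduction. The theorem follows from (i) and (ii).
\end{proof}

\begin{thm}\label{main2}
Let $(A,\s)$ be an $F$-algebra with involution, with centre $K$, and let $P\in\wt X_F$.
\begin{enumerate}[$(1)$]
\item The number $n_P/m_P$ is the least degree of a finite extension $L\subseteq F_P$ of $F$ such that $A\ox_KA$ has good reduction over $KL$.
\item If $V_K$ has finite rank, then
\[
m_P=\frac{n_P}{\rho_{V_K}([A\ox_KA])}.
\]
In general the same formula holds, with the denominator computed over any sufficiently large finitely generated field of definition of $(A,\s)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\s$ is of the first kind, then $A\ox_KA$ is split and $m_P=n_P$ by Lemma~\ref{first}. So let $\s$ be unitary, and keep the notation of the previous proof. Statement (2) follows from Proposition~\ref{finite} and observation (i).

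By Theorem~\ref{main1}, the fields in (1) are those with $\mu(\alpha_L)=1$. By Lemma~\ref{mu}(3), each of them has degree at least $1/\mu(\alpha)=n_P/m_P$. Now choose $\lambda$ with $\mu(\alpha_\lambda)=\mu(\alpha)$. Proposition~\ref{finite} gives an extension $L_\lambda\subseteq F_P$ of $F_\lambda$, of degree $1/\mu(\alpha)$, over which there is a positive involution. The compositum $L=FL_\lambda$ then satisfies $\mu(\alpha_L)=1$ and $[L:F]\leq1/\mu(\alpha)$.
\end{proof}

In particular, $m_P$ depends on the non-nil ordering $P$ only through the valuation ring $V_F$.

\begin{ex}
Assume that $V_K$ is a discrete valuation ring. This is the case for every non-archimedean ordering of a function field in one variable over an archimedean field. In Definition~\ref{rho}, $\deg D/\deg\ol D$ is then the order of the residue of $\beta$ in $H^1(\ol K,\Q/\Z)$. So if the residue of $[A]$ has order $r$, then $m_P=n_P/r'$. Example~\ref{counter} has $r=3$.
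\end{ex}

\begin{cor}\label{pairs}
Let $m$ and $n$ be positive integers. There exist an algebra with unitary involution and a non-nil ordering $P$ with $(m_P,n_P)=(m,n)$ if and only if $m$ divides $n$ and $m\equiv n\pmod2$.
\end{cor}

\begin{proof}
Divisibility follows from Theorem~\ref{main2}. The congruence holds because the signature of a nonsingular form has the parity of its dimension.

Conversely, let $F=\R(x,y)$, ordered so that $x>0$ is infinitesimal and $0<y<x^k$ for all $k\in\N$. Let $K=\C(x,y)$ and let $\zeta$ be a primitive $r$-th root of unity. The $K$-algebra $A_r$ defined by $i^r=x$, $j^r=y$ and $ji=\zeta ij$ has a $K/F$-involution that fixes $i$ and $j$. The ring of rank one above $V_K$ is the $y$-adic valuation ring. The class $2[A_r]$ contains a cyclic algebra of degree $r'$, built from $K(x^{1/r'})/K$ and $y$. Over the $y$-adic Henselization this is a division algebra whose residue algebra $\C(x^{1/r'})$ is commutative. Hence $\rho(2[A_r])=r'$, and $A_r$ has maximal signature $\gcd(2,r)$. Take $A=M_m(A_{n/m})$ if $m$ is odd, and $A=M_{m/2}(A_{2n/m})$ if $m$ is even.
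\end{proof}

\section{Positive cones}

Recall from \cite[Definition~3.1]{AU20} that a \emph{prepositive cone over $P\in X_F$} is a nonempty set $\CP\subseteq\Sym(A,\s)$ that is closed under sums and under the maps $a\mapsto\s(x)ax$ for $x\in A$, and that satisfies
\[
\CP\cap-\CP=\{0\},\qquad\{u\in F\mid u\CP\subseteq\CP\}=P.
\]
The maximal prepositive cones are called \emph{positive cones}, and they form the set $X_{(A,\s)}$.

Given $a\in\Sym(A,\s)$, by \cite[Lemma~2.2]{AU20} there are $\ell\in\N$ and $a_1,\ldots,a_k\in\Sym(A,\s)^\x$ with $\ell\x\qf{a}_\s\simeq\qf{a_1,\ldots,a_k,0,\ldots,0}_\s$. Hence, for every prepositive cone $\CP$ on $(A,\s)$ or on a scalar extension of it,
\begin{equation}\label{inv}
a\in\CP\iff a_1,\ldots,a_k\in\CP.
\end{equation}

\subsection{Maximality of prepositive cones}

The following proof combines the continuity of signatures with Pfister's local-global principle. Astier and Unger use the same combination in \cite{AU18} and \cite{AU25}.

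\begin{thm}\label{cones}
Every prepositive cone on $(A,\s)$ is a positive cone. There are none over a nil ordering. Over $P\in\wt X_F$ there are exactly two, $\CP_P$ and $-\CP_P$, where
\[
\CP_P\cap A^\x=\{a\in\Sym(A,\s)^\x\mid\sign_P^\eta\qf{a}_\s=m_P\}.
\]
\end{thm}

\begin{proof}
Write $A=M_\ell(D)$ with $D$ a division algebra. If a prepositive cone exists, or if $\wt X_F\neq\varnothing$, then $D$ has an involution $\vt$ of the type of $\s$, by \cite[Corollary~3.8]{AU20} and the proof of Lemma~\ref{morita}. By \cite[Propositions~4.4 and 4.10, Lemma~4.5]{AU20}, the prepositive cones over $P$ on $(A,\s)$ correspond bijectively to those on $(D,\vt)$. Here $a$ lies in a cone if and only if the diagonal entries of the associated form over $(D,\vt)$ lie in the corresponding cone. Since $m_P(A,\s)=\ell\,m_P(D,\vt)$, we may assume that $A=D$.

Let $h$ and $h'$ be nonsingular hermitian forms with the same signature at $P$. By continuity \cite[Theorem~7.2]{AU14}, their signatures agree on a Harrison set $H(b_1,\ldots,b_k)$ containing $P$. So $\bigotimes_i\qf{1,b_i}\ox(h\perp-h')$ has signature zero at every ordering, and is therefore torsion in the Witt group by \cite[Theorem~4.1]{LU}. We conclude:
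\begin{quote}
$(*)$ There is a nonzero quadratic form $q$ over $F$, positive definite at $P$, such that $q\ox h$ and $q\ox h'$ are Witt equivalent.
\end{quote}

Let $\CP$ be a prepositive cone over $P$, let $0\neq a\in\CP$, and put $s=\sign_P^\eta\qf{a}_\s$. If $q$ is positive definite at $P$, then all values of $q\ox\qf{a}_\s$ lie in $\CP$. This form is anisotropic, since $\CP\cap-\CP=\{0\}$ and $A$ is a division algebra. Taking $h=\qf{a}_\s$ and $h'=0$ in $(*)$ shows that $s\neq0$. In particular $P$ is non-nil. Replacing $\CP$ by $-\CP$ if necessary, we assume that $s>0$.

Let $\CM$ consist of $0$ and the elements of signature $m_P$, and let $0\neq u\in\CM$. By $(*)$ there is a form $q$ such that
\[
q\ox(m_P\x\qf{a}_\s)\qquad\text{and}\qquad q\ox(s\x\qf{u}_\s)
\]
are Witt equivalent. The first form is anisotropic, so its dimension is at most that of the second. Hence $m_P\leq s$, so $s=m_P$ and the two forms are isometric. It follows that a positive multiple of $u$ lies in $\CP$, and so $\CM\subseteq\CP$.

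By the same argument, every nonzero element of $\CP$ has signature $\pm m_P$. The sign cannot be negative, because $\CP\cap-\CM=\{0\}$. Thus $\CP=\CM$.

Conversely, for $P\in\wt X_F$ the sets $\pm\CM$ are prepositive cones over $P$, by \cite[Example~3.13]{AU20}. Neither contains the other, and nested prepositive cones lie over the same ordering \cite[Lemma~3.16]{AU20}. So both are maximal.
\end{proof}

\begin{remark}
A non-maximal prepositive cone is announced in \cite[Remark~3.3(2)]{AU20}; according to \cite{Le}, the authors intend to retract this. An example is proposed in \cite[Section~3]{AU21}. It relies on the definiteness of a symmetric $2\x2$ matrix of determinant $y-(y-1)^2$. There $y$ is infinitesimal, so this determinant is negative.
\end{remark}

The correct form of \cite[Proposition~5.8]{AU20} is the following.

\begin{cor}\label{extend}
Let $\CP$ be a positive cone over $P$, and let $(L,Q)$ be an ordered extension of $(F,P)$. Then $\CP\ox1$ is contained in a prepositive cone over $Q$ if and only if $m_Q(A\ox_FL,\s\ox\mathrm{id})=m_P(A,\s)$. This holds for all $(L,Q)$ if and only if $A\ox_KA$ has good reduction at $P$.
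\end{cor}

\begin{proof}
By \eqref{inv} it suffices to consider the invertible elements of $\CP$. By Theorem~\ref{cones} they all have the same signature $\pm m_P$, and they lie in a cone over $Q$ exactly when this signature is $\pm m_Q$. We always have $m_P\leq m_Q\leq n_P$, and $m_Q=n_P$ for $L=F_P$. So the last statement follows from Theorem~\ref{main1}.
\end{proof}

\subsection{The topology of $X_{(A,\s)}$}

As in \cite[Section~9]{AU20}, we give $X_{(A,\s)}$ the topology generated by the sets
\[
H_\s(a_1,\ldots,a_k):=\{\CP\in X_{(A,\s)}\mid a_1,\ldots,a_k\in\CP\}.
\]
By \eqref{inv} it suffices to use invertible $a_i$. For $m\geq1$, let $X^{(m)}:=\{P\in\wt X_F\mid m_P=m\}$, with the Harrison topology.

\begin{thm}\label{top}
The space $X_{(A,\s)}$ is the topological sum of two copies of each $X^{(m)}$. The following are equivalent:
\begin{enumerate}[$(1)$]
\item $X_{(A,\s)}$ is spectral;
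\item $X_{(A,\s)}$ is compact;
\item $P\mapsto m_P$ is locally constant on $\wt X_F$.
\end{enumerate}
These statements hold if $A\ox_KA$ has good reduction at every $P\in\wt X_F$. The converse is true if $F$ is finitely generated over $\Q$.
\end{thm}

\begin{proof}
By Theorem~\ref{cones}, the map $(P,\delta)\mapsto\delta\CP_P$ is a bijection from $\bigsqcup_m(X^{(m)}\x\{\pm1\})$ onto $X_{(A,\s)}$. For invertible $a$, the preimage of $H_\s(a)$ meets $X^{(m)}\x\{\delta\}$ in the open set where $\sign_P^\eta\qf{a}_\s=\delta m$. So the map is continuous.

Let $(P,\delta)\in X^{(m)}\x\{\pm1\}$ and choose an invertible $a\in\delta\CP_P$. On every sufficiently small Harrison neighbourhood $U=H(b_1,\ldots,b_k)$ of $P$, the form $\qf{a}_\s$ has constant signature $\delta m$. The image of $(U\cap X^{(m)})\x\{\delta\}$ is then $H_\s(a,b_1a,\ldots,b_ka)$. So the map is open.

The finitely many nonempty sets $X^{(m)}$ partition the Boolean space $\wt X_F$. Their sum is compact if and only if they are all closed, which is (3). In that case the sum is Boolean, hence spectral. Since spectral spaces are compact, the three statements are equivalent.

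By Theorem~\ref{main1}, good reduction at every $P\in\wt X_F$ means that $m_P$ is everywhere equal to the constant $n_P$. This implies (3). If $F$ is finitely generated over $\Q$, then the archimedean orderings are dense in $X_F$, and $m_P=n_P$ at each non-nil archimedean ordering. So in this case (3) implies that $m_P=n_P$ on all of $\wt X_F$.
\end{proof}

Thus \cite[Theorem~9.12]{AU20}, which asserts that $X_{(A,\s)}$ is always spectral, is true for involutions of the first kind. For the algebra of Example~\ref{counter} the space is not even compact.

\end{document}
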